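# Solvability of the global relation for the Ablowitz–Ladik system on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unified transform solves the integrable discrete nonlinear Schrödinger and discrete modified Korteweg–de Vries equations on the half-line, provided that the global relation can be solved for an unknown boundary value. We determine when this is possible. The global relation has at most one solution, and it has one exactly when the lattice solution exists. In the focusing case, it is solvable for all summable initial data and all boundary data with modulus of continuity $\varpi$ if and only if $\int_0^1\varpi(y)^{-2}dy=\infty$. In particular, it is solvable for boundary data of any size that are Hölder continuous of order $1/2$, while data of any lower order can cause blow-up from zero initial data.

## 1 Introduction

The unified transform [1, 2] treats an initial-boundary value problem (IBVP) for an integrable equation in three steps. A solution is first represented through a Riemann–Hilbert (RH) problem. The RH problem is then shown to produce a solution whenever the boundary values obey the global relation. Finally, this relation has to be solved for the boundary values that are not prescribed.

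We study the last step for the integrable discrete nonlinear Schrödinger (DNLS) equation [3]
$$iq_t(n,t)+q(n+1,t)-2q(n,t)+q(n-1,t)-\nu|q(n,t)|^2\big(q(n+1,t)+q(n-1,t)\big)=0\tag{1.1}$$
and the real discrete modified Korteweg–de Vries (DMKDV) equation
$$q_t(n,t)+\big(1-\nu q(n,t)^2\big)\big(q(n+1,t)-q(n-1,t)\big)=0.\tag{1.2}$$
Here $\nu=\pm1$, $n\ge0$ and $0\le t\le T$. The values $q(n,0)$ and $q(-1,t)$ are given, and $q(0,t)$ is the unknown boundary value.

Biondini and Hwang [4] adapted the unified transform to (1.1), and integrable boundary conditions were studied further in [5, 6]. The closest work to ours is that of Xia and Fokas [7]. Their Theorem 1 solves both IBVPs by an RH problem, under the hypothesis that some function $g_0(t)$ satisfies the global relation. They characterize $g_0$ formally and state that a rigorous treatment remains open. Rigorous results are available for linear lattices [8] and for the continuous nonlinear Schrödinger equation [2, 9–11]. Hennig et al. [12] proved that the defocusing lattice ($\nu=1$) is globally well-posed for data in the unit ball of $\ell^\infty$ and can blow up outside it.

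The difficult case is the focusing one, $\nu=-1$. On the whole lattice, global existence follows from the conservation of $M=\sum\log(1+|q(n,t)|^2)$. On the half-line the flux of $M$ gives only $|M_t|\le2|q(-1,t)|\sqrt{e^M-1}$, which does not prevent blow-up. Indeed, the lattice truncated to one site can blow up with boundary data of constant modulus. We know of no earlier global existence theorem for the focusing half-line problem with general boundary data, even smooth ones.

Here we prove such a theorem and find its exact range of validity. For either focusing equation, the global relation is solvable for all summable initial data and all boundary data with modulus of continuity $\varpi$ if and only if
$$\int_0^1\frac{dy}{\varpi(y)^2}=\infty.\tag{1.3}$$
For example, if $\varpi(y)=y^{1/2}\log^\beta(1/y)$ near zero, the criterion is $\beta\le1/2$. In the defocusing case continuity suffices. Thus the existence hypothesis in [7, Theorem 1] holds for all smooth boundary data. The precise statement is Theorem 1 in section 5.3.

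Section 2 fixes the Lax pair, and section 3 shows that the global relation is equivalent to the IBVP. Section 4 analyzes a polynomial system that describes very large solutions. Section 5 proves the sufficiency and necessity of (1.3), and section 6 contains our conclusions. Three computations are placed in the appendices.

## 2 A Lax pair

Put $q_n=e^{2it}q(n,t)$ for (1.1), and $q_n=i^nq(n,t)$ for (1.2). Both problems become
$$\dot q_n=i(1-\nu|q_n|^2)(q_{n+1}+q_{n-1}),\quad n\ge0,\qquad q_{-1}=g.\tag{2.1}$$
Throughout, $g$ is continuous on $[0,T]$, the initial datum lies in $\ell^1$, and solutions are $C^1$ with values in $\ell^1$. For $\nu=1$ we assume $|q_n(0)|<1$, as in [7].

Picard's theorem gives a unique local solution, and uniqueness preserves the reality of solutions of (1.2). By Gronwall's inequality, the solution continues as long as $\sup_n|q_n|$ stays bounded. For $\nu=1$, the quantity $1-|q_n|^2$ solves a homogeneous linear equation and stays positive, so the solution exists on $[0,T]$ (compare [12]). For $\nu=-1$ we have
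$$M=\sum_{n\ge0}\log(1+|q_n|^2),\qquad \dot M=2\operatorname{Im}(\bar gq_0).\tag{2.2}$$
Hence either the solution exists on $[0,T]$, or $M$ is unbounded on a maximal interval $[0,T_*)$ with $T_*\le T$. In the second case we say that the solution *blows up* at $T_*$.

We use the normalized Lax pair of [7, 13] in the form
$$L_n=\frac1{\sqrt{1-\nu|q_n|^2}}\begin{pmatrix}1&\nu\zeta\bar q_n\\ q_n&\zeta\end{pmatrix},\qquad
W(g,g_0)=i\begin{pmatrix}\nu r&\nu(\zeta\bar g_0-\bar g)\\ g-g_0/\zeta&\zeta+\zeta^{-1}-\nu r\end{pmatrix},$$
where $r=\operatorname{Re}(\bar gg_0)$. With $W_n=W(q_{n-1},q_n)$, equation (2.1) gives $\dot L_n=W_nL_n-L_nW_{n+1}$.

Since $L_n=\operatorname{diag}(1,\zeta)+O(|q_n|)$, the *Jost vector*
$$\binom uw=\lim_{N\to\infty}L_0L_1\cdots L_N\binom10\tag{2.3}$$
exists uniformly in $|\zeta|\le1$ and is analytic in $|\zeta|<1$. It satisfies
$$u(t,0)=\prod_{n\ge0}(1-\nu|q_n|^2)^{-1/2},\qquad w(t,0)=q_0(t)u(t,0).\tag{2.4}$$
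Differentiating the product in (2.3) and using $W_{N+1}(1,0)^T\to0$, we obtain
$$\frac d{dt}\binom uw=W(g,g_0)\binom uw\tag{2.5}$$
with $g_0=q_0$. The solution is recovered from the Jost vector by the Schur algorithm [14], which follows directly from (2.3):
$$f_0=\frac wu,\qquad q_n=f_n\big|_{\zeta=0},\qquad f_{n+1}=\frac{f_n-q_n}{\zeta(1-\nu\bar q_nf_n)}.\tag{2.6}$$

## 3 The global relation

**Definition 1.** Let $g_0\in C[0,T]$. For $0<|\zeta|<1$, let $(u,w)$ be the solution of (2.5) whose value at $t=0$ is the Jost vector of the initial datum. We say that $g_0$ *solves the global relation* if $w(T,\zeta)$ is bounded as $\zeta\to0$.

**Remark 1.** The spectral variable $z$ of [7] is related to ours by $\zeta=z^2$ for (1.1) and $\zeta=-iz^2$ for (1.2). After the reflection $F(z)\mapsto\overline{F(\bar z)}$, their expression $e^{-2i\omega(z)T}(A(z)b(z)-B(z)a(z))$ is a unimodular constant times $zw(T,\zeta)$. The global relation in [7, Proposition 3] equates this expression to a function that is analytic in $|z|<1$ and vanishes at $z=0$. It therefore implies the condition of Definition 1. Conversely, by the next proposition, that condition makes $g_0$ the boundary value of a solution, for which the relation of [7] holds.

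**Proposition 1.** *A function $g_0\in C[0,T]$ solves the global relation if and only if (2.1) has a solution on $[0,T]$ and $g_0=q_0$.*

**Proof.** If the solution exists and $g_0=q_0$, then $(u,w)$ is its Jost vector, which is bounded.

Conversely, let $g_0$ solve the global relation. For small $\zeta$, equation (2.5) has the form
$$\dot u=O(|u|+|w|),\qquad \dot w=\frac i\zeta w+O\Big(\frac{|u|}{|\zeta|}+|w|\Big).$$
On the four rays $\arg\zeta=\pm\pi/4,\pm3\pi/4$ we have $|\operatorname{Re}(i/\zeta)|=1/(\sqrt2|\zeta|)$. Put $\|y\|=\sup_te^{-\sigma t}|y(t)|$, where $\sigma\ge1$, and let $|\zeta|\le1/(4\sigma)$. Apply Duhamel's formula to $w$, starting from $t=0$ if $\operatorname{Re}(i/\zeta)<0$ and from $t=T$ otherwise. With $C$ independent of $\sigma$, we find
$$\|w\|\le|w(0,\zeta)|+|w(T,\zeta)|+C(\|u\|+|\zeta|\|w\|),\qquad
\|u\|\le|u(0,\zeta)|+\frac C\sigma(\|u\|+\|w\|).$$
Taking $\sigma$ large shows that $u$ and $w$ are bounded on the rays near $\zeta=0$, uniformly in $t$. In all directions they are $O(e^{C/|\zeta|})$. By the Phragmén–Lindelöf theorem they are bounded near $\zeta=0$, and so they are analytic there for every $t$. Cauchy's formula shows that they are $C^1$ in $t$ with values in $H^\infty$ of a small disc.

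The pole in the second row of (2.5) must now cancel, so $w(t,0)=g_0(t)u(t,0)$. The first row then gives $\dot u(t,0)=\nu\operatorname{Im}(\bar gg_0)u(t,0)$, and hence $u(t,0)\ne0$. On a sufficiently small disc, $f=w/u$ satisfies $f(t,0)=g_0(t)$ and
$$\dot f=i\Big[g+\frac{f-f(t,0)}\zeta+\big(\zeta-2\nu\operatorname{Re}(\bar gf(t,0))\big)f-\nu\big(\zeta\overline{f(t,0)}-\bar g\big)f^2\Big].\tag{3.1}$$
The right-hand side is locally Lipschitz in $f\in H^\infty$. The Jost vector of the lattice solution gives a solution of (3.1) with the same initial value. By uniqueness, $g_0=q_0$ as long as the lattice solution exists. Then (2.2) bounds $M$, so there is no blow-up on $[0,T]$. ∎

## 4 A polynomial system

Near a blow-up time, a rescaling of (2.5) leads to a system for two polynomials. We now show that its solutions cannot grow without bound.

### 4.1 Basic estimates

Fix $m\ge1$ and $0\le\vartheta<1$. Consider pairs $Z=(U,V)$ of the form
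$$U(\lambda)=\lambda^m+\sum_{j=1}^mU_j\lambda^{m-j},\qquad V(\lambda)=\sum_{j=1}^mV_j\lambda^{m-j},$$
and put
$$p=V_1,\qquad P=-\operatorname{Im}U_1,\qquad \mathcal R=\max_{j}\max(|U_j|,|V_j|)^{1/j}.$$
Thus $P$ is the sum of the imaginary parts of the zeros of $U$, and $|P|\le\mathcal R$. A *common zero* of $Z$ is a zero of both $U$ and $V$.

We study locally absolutely continuous solutions $Z(\tau)$ of
$$U'=-i\bar pV+E_1,\qquad V'=-ipU+(i\lambda+2s)V+E_2,\qquad |s|\le\vartheta|p|.\tag{4.1}$$
Here $s(\tau)$ is real and measurable, and $E=(E_1,E_2)$ is a pair of polynomials of degree less than $m$. We write $\|\cdot\|$ for the Euclidean norm of the coefficients.

A solution is *exact* if $E=0$. For an exact solution, a common zero at one time is a common zero at all times, because (4.1) is linear and homogeneous at each fixed $\lambda$. When also $s=0$, (4.1) is the Zakharov–Shabat equation with potential $p$.

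**Lemma 1.** *For a solution on $[\tau_1,\tau_2]$, put $\Delta=\int|p|^2d\tau$ and $\mathcal E=\int\|E\|d\tau$. Then, with $C$ depending only on $m$:*

1. $|P(\tau_2)-P(\tau_1)-\Delta|\le\mathcal E$.
2. *For $\operatorname{Im}\lambda>0$, we have* $|Z(\tau_2,\lambda)|\le e^{\Delta/\operatorname{Im}\lambda}\big(|Z(\tau_1,\lambda)|+C(1+|\lambda|)^{m-1}\mathcal E\big)$.
3. *If $\mathcal E\le1$, then* $\mathcal R(\tau_2)\le C\big(2+\mathcal R(\tau_1)+P(\tau_2)-P(\tau_1)\big)$.

**Proof.** The coefficient of $\lambda^{m-1}$ in the first equation gives $|P'-|p|^2|\le\|E\|$, which proves (1). Next,
$$\big(|Z(\lambda)|^2\big)'=(4s-2\operatorname{Im}\lambda)|V(\lambda)|^2+2\operatorname{Re}\langle Z(\lambda),E(\lambda)\rangle.\tag{4.2}$$
Since $4s-2\operatorname{Im}\lambda\le2|p|^2/\operatorname{Im}\lambda$, Gronwall's inequality gives (2).

For (3), let $\mu=2+\mathcal R(\tau_1)+P(\tau_2)-P(\tau_1)$, so that $\mu\ge1+\mathcal R(\tau_1)+\Delta$. By (2), $|Z(\tau_2,\lambda)|\le C\mu^m$ at the points $\lambda=\mu(l+i)$, $l=1,\dots,m$. Lagrange interpolation of $U-\lambda^m$ and $V$ gives $|U_j|,|V_j|\le C\mu^j$. ∎

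Part (1) plays the role of the momentum identity used for the continuous equation in [9, 10].

Let $\mathcal D=\prod_{j=1}^mV(\lambda_j)$ be the resultant of $U$ and $V$, where $\lambda_j$ are the zeros of $U$. It vanishes exactly when $Z$ has a common zero.

**Lemma 2.** *For an exact solution with $P>0$, the quantity $|\mathcal D|P^{-\vartheta^2m^2}$ is nonincreasing.*

**Proof.** If the zeros of $U$ are simple, then $\lambda_j'=i\bar pV(\lambda_j)/U_\lambda(\lambda_j)$. Hence
$$\frac d{d\tau}V(\lambda_j)=\Big(i\lambda_j+2s+i\bar p\,\frac{V_\lambda(\lambda_j)}{U_\lambda(\lambda_j)}\Big)V(\lambda_j).$$
The residues of $V_\lambda/U$ sum to zero, because $\deg V_\lambda\le m-2$. Therefore $\mathcal D'=(-iU_1+2ms)\mathcal D$. This is a polynomial identity for the derivative of $\mathcal D$ along the vector field (4.1), so it also holds at multiple zeros. Thus either $\mathcal D\equiv0$, or
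$$(\log|\mathcal D|)'=-P+2ms\le-P+2m\vartheta|p|\le\vartheta^2m^2\frac{|p|^2}P=\vartheta^2m^2\frac{P'}P.\qquad∎$$

**Remark 2.** Exact solutions are invariant under
$$Z(\tau,\lambda)\mapsto\rho^{-m}Z(\tau_0+\tau/\rho,\rho\lambda),\qquad\rho>0.\tag{4.3}$$
This map divides $P$ and $\mathcal R$ by $\rho$, and it divides $\mathcal D$ by $\rho^{m^2}$. Since $\vartheta<1$, Lemma 2 shows that the resultant grows more slowly than scaling would allow. A growing solution therefore approaches, after rescaling, a pair with a common zero.

### 4.2 A compactness argument

**Definition 2.** A *growing sequence* is a sequence of solutions $Z^N$ of (4.1) on intervals $[0,\tau_N^*]$, with fixed $m$ and $\vartheta$, such that:

- $\mathcal R(Z^N(0))\le K_0$ for some $K_0$, and $\mathcal R(Z^N(\tau_N^*))\to\infty$;
- for each $K>K_0$, we have $\int_0^{\tau_N(K)}\|E^N\|d\tau\to0$, where $\tau_N(K)$ is the first time at which $\mathcal R(Z^N)=K$.

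**Lemma 3.** *If a growing sequence exists, then there is an exact solution on which $\mathcal R$ is unbounded. If moreover $Z^N(0)$ converges to a pair with $P>0$ and with a common zero, then this exact solution can be chosen to have a common zero.*

**Proof.** Put $\tau_N^0=0$ and $\tau_N^j=\tau_N(K_0+j)$ for $j\ge1$. Along a diagonal subsequence,
$$Z^N(\tau_N^j)\to Y_j,\qquad \tau_N^{j+1}-\tau_N^j\to\ell_j\in[0,\infty].$$
By Lemma 1, the numbers $P(Y_j)$ are nondecreasing and tend to infinity. Also, for each $j$, the integrals $\int_0^{\tau_N^j}|p^N|^2d\tau$ are bounded in $N$. We make three observations.

(a) By Lemma 1(2), a common zero of $Y_j$ in the open upper half-plane is also a common zero of $Y_{j+1}$.

(b) Consider subintervals of $[0,\tau_N^j]$ whose lengths have a finite limit. On them, the derivative of $Z^N$ is the sum of a bounded term and a term tending to zero in $L^1$. After translating time and passing to a subsequence, $Z^N$ converges uniformly and $s^N$ converges weakly. The inequality $|s|\le\vartheta|p|$ passes to the limit, which is an exact solution. In particular, if $\ell_j<\infty$, an exact solution joins $Y_j$ to $Y_{j+1}$.

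(c) Suppose that $\ell_j=\infty$ and $P(Y_j)>0$. Then $[\tau_N^j,\tau_N^{j+1}]$ contains unit intervals on which $\int|p^N|^2d\tau\to0$. By (b), these produce an exact solution with $p=s=0$. Its coefficients satisfy $V_l'=iV_{l+1}$ and $V_1=0$, so $V=0$. Its polynomial $U$ has $P\ge P(Y_j)$, and hence has a zero $\lambda_0$ with $\operatorname{Im}\lambda_0\ge P(Y_j)/m$. By Lemma 1(2), $\lambda_0$ is a common zero of $Y_{j+1}$.

If infinitely many $\ell_j$ were infinite, then (c) and (a) would give some $Y_j$ more than $m$ distinct common zeros. This is impossible. So $\ell_j<\infty$ for all large $j$, and joining the exact solutions from (b) gives an unbounded exact solution.

Under the additional hypothesis, $P(Y_j)>0$ for all $j$. If all $\ell_j$ are finite, we start the exact solution at $Y_0$. Otherwise we start it at $Y_{j+1}$, where $j$ is the last index with $\ell_j=\infty$, and use (c). In both cases it has a common zero. ∎

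**Proposition 2.** *There is no growing sequence.*

**Proof.** Otherwise Lemma 3 gives an unbounded exact solution. Choose one, defined on $[0,\tau^*)$, with the smallest possible degree $m$. By Lemma 1, $P\to\infty$ as $\tau\to\tau^*$, and $P\le\mathcal R\le CP$ near $\tau^*$.

Take $\tau_N\to\tau^*$ and apply (4.3) with $\tau_0=\tau_N$ and $\rho=\mathcal R(\tau_N)$. Restricted to suitable intervals, the resulting solutions form a growing sequence. Their initial values have $\mathcal R=1$ and $P\ge1/C$. By Lemma 2, their initial resultants are
$$O\big(P(\tau_N)^{-(1-\vartheta^2)m^2}\big)\to0.$$
Thus a subsequence satisfies the additional hypothesis of Lemma 3. We obtain an unbounded exact solution with a common zero $\lambda_0$.

If $m=1$, this solution is the constant pair $(\lambda-\lambda_0,0)$, which is bounded. If $m>1$, division by $\lambda-\lambda_0$ gives an unbounded exact solution of degree $m-1$, with the same $p$ and $s$. Both alternatives are contradictions. ∎

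## 5 The focusing initial-boundary value problems

A *modulus of continuity* is a continuous, concave, nondecreasing function $\varpi$ on $[0,\infty)$ that vanishes only at $0$. We write $g\in C^\varpi[0,T]$ if $|g(t)-g(t')|\le C\varpi(|t-t'|)$ for some $C$. This class contains $C^1[0,T]$ and is preserved by the substitutions of section 2.

### 5.1 Existence

**Proposition 3.** *Let $\nu=-1$. Suppose that $g\in C^\varpi[0,T]$ with $\varpi$ satisfying (1.3), or that $g$ is continuous and either belongs to $H^{1/2}(0,T)$ or has bounded variation. Then the solution of (2.1) exists on $[0,T]$.*

**Proof.** We assume blow-up at $T_*\le T$ and construct a growing sequence.

*Step 1. Finitely many coefficients control the solution.* Let $(u,w)$ be the Jost vector and put $\psi=(u,\zeta w)^T$. Each $L_n$ is a unitary matrix times $\operatorname{diag}(1,\zeta)$. Hence $|\psi|\le1$ in the unit disc, and the Taylor coefficients $\psi_j$ satisfy $|\psi_j|\le1$. Equation (2.5) becomes
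$$\dot\psi=i\left[-\begin{pmatrix}r&\bar q_0\\ q_0&-r\end{pmatrix}+\zeta^{-1}X+\zeta X^*\right]\psi,\qquad X=\begin{pmatrix}0&\bar g\\0&1\end{pmatrix}.\tag{5.1}$$
The only matrix that contains $q_0$ is Hermitian. Therefore $|\frac d{dt}|\psi|^2|\le C|\psi|^2$ at each fixed $\zeta\ne0$, however large $q_0$ is.

Choose $0<|\zeta_0|\le1/2$ with $\psi(0,\zeta_0)\ne0$. Then $|\psi(t,\zeta_0)|\ge c>0$ on $[0,T_*)$. Fix $m\ge1$ with $2^{-m}\le c/2$. Summing the Taylor series gives $\max_{j\le m}|\psi_j(t)|\ge c/4$.

Now put
$$\Psi=e^{M/2}\psi=\sum_{j\ge0}\binom{\hat u_j}{\hat v_j}\zeta^j,\qquad R(t)=\max_{1\le j\le m}|\Psi_j(t)|^{1/j},$$
where $\Psi_j=(\hat u_j,\hat v_j)^T$. By (2.4), $\Psi_0=(1,0)^T$ and $\hat v_1=q_0$. The preceding bounds give
$$\sup_j|\Psi_j|\le e^{M/2}\le C\max(1,R)^m.\tag{5.2}$$
So the continuous function $R$ is unbounded. For large $k$, let $t_k$ be the first time at which $R=2^k$. Then $t_k\uparrow T_*$.

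*Step 2. Choice of scales.* Suppose first that $g\in C^\varpi$. For each fixed $N$ we have $\sum_k(t_{k+N}-t_k)\le NT$, whereas (1.3) gives $\sum_k2^{-k}\varpi(2^{-k})^{-2}=\infty$. We can therefore choose $k=k_N\ge N$ such that
$$2^k\varpi(2^{-k})^2(t_{k+N}-t_k)\le1/N.\tag{5.3}$$
In the other two cases take $k=N$. Define
$$\rho=2^k,\qquad\tau=\rho(t-t_k),\qquad\tau_N^*=\rho(t_{k+N}-t_k),$$
$$h(t)=\rho\int_{t-1/\rho}^tg,\qquad \gamma=\sqrt{1+|h|^2},\qquad\eta=|g-h|+\rho^{-1}|\dot h|.$$
Then, as $N\to\infty$,
$$\tau_N^*/\rho\to0,\qquad\int_0^{\tau_N^*}\eta^2d\tau=\rho\int_{t_k}^{t_{k+N}}\eta^2dt\to0.\tag{5.4}$$
For $g\in C^\varpi$, the second limit follows from $\eta\le C\varpi(1/\rho)$ and (5.3). For $g\in H^{1/2}$, extend $g$ to the line and use Plancherel's theorem and dominated convergence. For continuous $g$ of bounded variation, use $\int\eta\,dt\le C/\rho$ and $\sup\eta\to0$.

*Step 3. Rescaling.* Define $Z^N$ on $[0,\tau_N^*]$ by
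$$U_j=\rho^{-j}(\hat u_j-\bar h\hat v_j),\qquad V_j=\rho^{-j}\gamma\hat v_j,\qquad1\le j\le m,\tag{5.5}$$
and put $s=\rho^{-1}\operatorname{Im}(\bar hq_0)$. Since $p=\gamma q_0/\rho$, we have $|s|\le\vartheta|p|$ with
$$\vartheta=\frac{\|g\|_\infty}{\sqrt{1+\|g\|_\infty^2}}<1.$$
Also $\mathcal R(Z^N)$ is comparable to $R/\rho$, uniformly in $N$. So the first condition of Definition 2 holds. In appendix A we verify that $Z^N$ solves (4.1), with
$$\|E\|\le C_K\big(\eta\|V\|+\rho^{-1}\big)\qquad\text{whenever }\mathcal R(Z^N)\le K.\tag{5.6}$$

*Step 4. The errors tend to zero.* Fix $K$, take all integrals over $[0,\tau_N(K)]$, and put $\mathcal E=\int\|E\|d\tau$. At the points $\lambda=l+i$, $l=1,\dots,m$, identity (4.2) and the inequality $4s-2\le4s^2-1$ give
$$\big(|Z(l+i)|^2\big)'\le-|V(l+i)|^2+C_K(|p|^2+\|E\|).$$
The values $V(l+i)$ control $\|V\|$, and Lemma 1(1) gives $\int|p|^2d\tau\le2K+\mathcal E$. Summing over $l$ and integrating, we obtain $\int\|V\|^2d\tau\le C_K(1+\mathcal E)$. By (5.6), (5.4) and the Cauchy–Schwarz inequality,
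$$\mathcal E\le o(1)\sqrt{1+\mathcal E}+o(1).$$
Thus $\mathcal E\to0$. So $Z^N$ is a growing sequence, contrary to Proposition 2. ∎

### 5.2 Blow-up

The next lemma is a determinant form of the classical Marchenko solution of the lattice [3]; see [15] for the Fredholm determinant method. Appendix B gives a direct proof.

**Lemma 4.** *Let $c_n(t)$, $n\ge-1$, be real and $C^1$ in the norm $\sum2^n|c_n|$. Suppose that*
$$\dot c_n=c_{n-1}-c_{n+1},\qquad n\ge0.\tag{5.7}$$
*Put $H_n=(c_{n+j+k})_{j,k\ge0}$ and $D_n=\det(I+iH_n)$. Then there is a real $\ell^1$ solution $x_n$ of the focusing DMKDV equation on $n\ge0$, with boundary datum $x_{-1}$, such that*
$$\frac{D_n}{D_{n+2}}=(1+ix_n)\prod_{j>n}(1+x_j^2),\qquad n\ge-1.\tag{5.8}$$

We apply it to a wave whose frequency becomes infinite in finite time. Physically, the boundary pumps a breather while following its frequency, as in the autoresonant excitation of solitons [16].

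**Proposition 4.** *Let $\int_0^1\varpi^{-2}dy<\infty$ and $T>0$. There is a real $g\in C^\varpi[0,T]$, smooth on $[0,T)$ and zero near $t=0$, such that the focusing DMKDV solution with boundary datum $g$ and zero initial datum blows up at $T$.*

**Proof.** Replace $\varpi(y)$ by the average of $\varpi(ay)$ against a smooth probability density supported in $1<a<2$. This changes $\varpi$ by a factor between $1$ and $2$, preserves concavity, and ensures that $|y^j\varpi^{(j)}(y)|\le C_j\varpi(y)$.

For $t$ close to $T$, define $\delta,\Omega,\varepsilon,\phi$ by
$$\int_0^{\delta(t)}\frac{dy}{\varpi(y)^2}=T-t,\qquad\Omega=\frac1\delta,\qquad\varepsilon=\varpi(\delta),\qquad\dot\phi=\Omega.$$
Then $\dot\delta=-\varepsilon^2$ and $\varepsilon\to0$. Since $\delta/\varpi(\delta)^2\le T-t$, we also have $\Omega\varepsilon^2\to\infty$.

Choose a smooth real function $c_4$ on $[0,T)$ that vanishes near $0$ and satisfies
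$$c_4=\frac{\sin\phi}{\Omega\varepsilon}\qquad\text{near }T.$$
It extends continuously to $[0,T]$. Solve (5.7) for $n\ge5$ with zero initial values. The resulting sequence $(c_n)_{n\ge5}$ is $C^1$ on the closed interval $[0,T]$ in the weighted norm. Then define $c_3,\dots,c_{-1}$ on $[0,T)$ by $c_{n-1}=\dot c_n+c_{n+1}$.

Lemma 4 gives a DMKDV solution on $[0,T)$ with zero initial datum. Its boundary datum $g=x_{-1}$ is smooth on $[0,T)$ and zero near $0$. By (5.8),
$$D_{-1}/D_1=e^M(1+ig).$$

Write $F=\mathcal O(y)$ if $|F|+\Omega^{-1}|\dot F|\le Cy$ near $T$. In appendix C we show that
$$D_{-1}/D_1=\Omega^4\big(\Xi(t)+\mathcal O(\varepsilon)\big),\qquad\Xi\in C^1[0,T],\quad\min_{[0,T]}\operatorname{Re}\Xi>0.\tag{5.9}$$
Hence $e^M$ is comparable to $\Omega^4$, and the solution blows up at $T$. Moreover
$$g=\frac{\operatorname{Im}\Xi}{\operatorname{Re}\Xi}+\tilde g,\qquad|\tilde g|\le C\varpi(\delta),\qquad|\dot{\tilde g}|\le C\frac{\varpi(\delta)}\delta.$$

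Consider an interval of length $y$ near $T$. On the part where $\delta(t)\ge y$, concavity gives $|\dot{\tilde g}|\le C\varpi(y)/y$. On the remaining part, $|\tilde g|\le C\varpi(y)$. So $\tilde g$ oscillates by at most $C\varpi(y)$ on the interval, and $g\in C^\varpi[0,T]$. ∎

### 5.3 The main result

**Theorem 1.** *Consider the DNLS equation (1.1) or the DMKDV equation (1.2) for $n\ge0$ and $0\le t\le T$, where $T$ is any positive number. Let the initial datum lie in $\ell^1$, and let the boundary datum $q(-1,t)$ be continuous.*

1. *The global relation has at most one continuous solution. It has one if and only if the IBVP has a solution on $[0,T]$. In that case it is the boundary value at $n=0$, and (2.5) and (2.6) reconstruct the solution of the IBVP.*
2. *If $\nu=1$ and $|q(n,0)|<1$ for all $n$, the global relation is solvable.*
3. *If $\nu=-1$, the global relation is solvable whenever the boundary datum lies in $C^\varpi[0,T]$ with $\int_0^1\varpi^{-2}dy=\infty$. It is also solvable if the boundary datum lies in $H^{1/2}(0,T)$ or has bounded variation. There is no restriction on the size of the data.*
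4. *If $\nu=-1$ and $\int_0^1\varpi^{-2}dy<\infty$, there is a boundary datum in $C^\varpi[0,T]$ for which, with zero initial datum, the solution blows up at $T$ and the global relation has no solution.*

**Proof.** Part (1) is Proposition 1 together with (2.6). Parts (2) and (3) follow from (1), using section 2 and Proposition 3 respectively. For the DMKDV equation, (4) follows from (1) and Proposition 4. If $x_n$ is the solution in that proposition, then $e^{-2it}i^nx_n$ solves the DNLS equation, which proves (4) for (1.1) as well. ∎

**Remark 3.** If the boundary datum is smooth, then so is the boundary value at $n=0$, by (2.1). The smooth function $g_0$ whose existence is assumed in [7, Theorem 1] therefore always exists and is unique. The RH representation in that theorem also assumes conditions on the zeros of certain spectral functions. Theorem 1 and the reconstruction (2.6) need no such conditions.

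**Remark 4.** Part (3) covers all data that are Hölder continuous of order $1/2$. Taking $\varpi(y)=y^{1/2}\log(1/y)$ near zero in part (4) gives a single datum that lies in every Hölder class of order less than $1/2$ and causes blow-up.

## 6 Conclusions

We have completed the third step of the unified transform for the DNLS and DMKDV equations on every finite time interval. In the focusing case, solvability of the global relation is governed by condition (1.3), although continuity of the boundary datum is enough for local existence.

The proof of Proposition 3 uses compactness, so it gives no explicit bound on the solution. Finding such a bound, and describing the unknown boundary value as $t\to\infty$, are questions that we have not addressed.

## Appendix A. Proof of (5.6)

Write $q=q_0$ and $\Psi=(\hat u,\hat v)^T$, and put
$$\Theta=\hat v/\zeta-q\hat u,\qquad\Gamma=g\hat u+\hat v,\qquad d=g-h.$$
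Equations (5.1) and (2.2) give
$$\dot{\hat u}=i(\bar g\Theta-\bar q\hat v),\qquad\dot{\hat v}=i(\Theta+g\bar q\hat v+\zeta\Gamma).$$
Hence $\tilde u=\hat u-\bar h\hat v$, $\tilde v=\gamma\hat v$ and $\tilde q=\gamma q$ satisfy
$$\dot{\tilde u}=-i\bar{\tilde q}\tilde v+\Big[i\bar d\,\Theta-(i\bar hd\bar q+\dot{\bar h})\hat v-i\bar h\zeta\Gamma\Big],$$
$$\dot{\tilde v}=-i\tilde q\tilde u+\big(i\zeta^{-1}+2\operatorname{Im}(\bar hq)\big)\tilde v+\Big[(i\gamma d\bar q+\dot\gamma)\hat v+i\gamma\zeta\Gamma\Big].$$
Take the coefficient of $\zeta^j$ for $1\le j\le m$ and multiply by $\rho^{-j-1}$. This gives (4.1) for the pair (5.5). The error $E$ consists of the bracketed terms, together with the term $i\gamma\rho^{-m-1}\hat v_{m+1}$ in the equation for $V_m$.

Suppose that $\mathcal R\le K$. Then $|\Psi_j|\le C_K\rho^j$ for $j\le m$, and (5.2) gives $|\hat v_{m+1}|\le C_K\rho^m$. So the terms containing $\hat v_{m+1}$ are $O(\rho^{-1})$, and those containing $\Gamma$ are $O(\rho^{-2})$.

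Every remaining term is a product of three factors:

- one of $d$, $\dot h/\rho$, $\dot\gamma/\rho$, or a conjugate;
- a coefficient of $V$ (possibly $p$), or its conjugate;
- a factor bounded by $C_K$.

Since $|\dot\gamma|\le|\dot h|$, these terms are at most $C_K\eta\|V\|$. This proves (5.6).

## Appendix B. Proof of Lemma 4

The operators $H_n$ are real, symmetric and of trace class, so $D_n\ne0$. Let $e_0$ be the first basis vector and let $S$ be the forward shift. Put $\mathbf c_n=H_ne_0$ and $G_n=(I+H_n^2)^{-1}$, and define
$$x_n=e_0^TG_{n+1}\mathbf c_n,\qquad\kappa_n=1+\mathbf c_n^TG_{n+1}\mathbf c_n.$$
Then $|x_n|\le C2^{-n}$, locally uniformly in $t$, and $\kappa_n\to1$.

From $H_nS=S^*H_n=H_{n+1}$ we obtain $H_n^2=H_{n+1}^2+\mathbf c_n\mathbf c_n^T$. The formulas for a rank-one perturbation give
$$\kappa_n=|D_n|^2/|D_{n+1}|^2,\qquad G_n\mathbf c_n=G_{n+1}\mathbf c_n/\kappa_n.$$
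In particular, $e_0^TG_ne_0=1-\mathbf c_n^TG_n\mathbf c_n=1/\kappa_n$. Deleting the first row and column of $H_n$ leaves $H_{n+2}$, so Cramer's rule gives
$$\frac{D_{n+2}}{D_n}=e_0^T(I+iH_n)^{-1}e_0=e_0^TG_n(I-iH_n)e_0=\frac{1-ix_n}{\kappa_n}.$$
Taking absolute values yields $\kappa_n=(1+x_n^2)\kappa_{n+1}$, and (5.8) follows.

For $n\ge0$, equation (5.7) reads $\dot H_n=SH_n-H_nS+e_0\mathbf c_{n-1}^T$. The commutator does not contribute to $\operatorname{tr}\big((I+iH_n)^{-1}\dot H_n\big)$. Therefore
$$\frac d{dt}\arg D_n=\operatorname{Re}\,\mathbf c_{n-1}^T(I+iH_n)^{-1}e_0=\mathbf c_{n-1}^TG_ne_0=x_{n-1}.$$
By (5.8), $\frac d{dt}\arctan x_n=x_{n-1}-x_{n+1}$. This is (1.2) with $\nu=-1$. ∎

## Appendix C. Proof of (5.9)

We work near $T$, where $\Omega^{-1}\le\varepsilon^2$. For operators, $\mathcal O$ refers to the trace norm. These estimates may be multiplied, and $\sin\phi$, $\cos\phi$ and $(c_n)_{n\ge5}$ are $\mathcal O(1)$.

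We have $\frac d{dt}=-\Omega\varepsilon^2\,\delta\frac d{d\delta}$ on functions of $\delta$. Each derivative that falls on a power of $\Omega$ or $\varepsilon$ thus costs a factor $\Omega\varepsilon^2$, whereas $\dot\phi=\Omega$. It follows that
$$c_4^{(j)}=\varepsilon^{-1}\Omega^{j-1}\big(\sin(\phi+j\pi/2)+\mathcal O(\varepsilon^2)\big).$$
The functions $y_j=c_{4-j}+(-1)^jc_{4+j}$ satisfy $y_0=2c_4$, $y_1=\dot c_4$ and $y_{j+1}=\dot y_j+y_{j-1}$. So for $1\le j\le5$, $y_j$ is $c_4^{(j)}$ plus a combination of derivatives of $c_4$ of order at most $j-2$. Consequently
$$c_4=\mathcal O(\varepsilon),\qquad c_3=\varepsilon^{-1}\cos\phi+c_5+\mathcal O(\varepsilon),$$
$$c_n=\varepsilon^{-1}\Omega^{3-n}\big(\sin(\phi-n\pi/2)+\mathcal O(\varepsilon^2)\big),\qquad-1\le n\le2.$$

Separate the first two coordinates, writing $H_n=\begin{pmatrix}B&F\\F^T&H_{n+4}\end{pmatrix}$. The Schur complement formula gives
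$$D_n=-\det(B-iI)\,\det\!\Big(I+i\big[H_{n+4}-F^T(B-iI)^{-1}F\big]\Big).\tag{C.1}$$
We shall use the matrix
$$J=\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix},\qquad J^2=I,\quad\det J=-1.$$

*The case $n=-1$.* Let $\Lambda=\varepsilon^{-1/2}\operatorname{diag}(\Omega^2,\Omega)$. The rows of $F$ are $(c_1,c_2,\dots)$ and $(c_2,c_3,\dots)$. The estimates above give
$$\Lambda^{-1}(B-iI)\Lambda^{-1}=J+\mathcal O(\varepsilon^2),\qquad
\Lambda^{-1}F=\varepsilon^{-1/2}\Big(-J\binom10e_0^T+\mathcal O(\varepsilon^2)\Big).$$
Hence
$$F^T(B-iI)^{-1}F=\varepsilon^{-1}\cos\phi\;e_0e_0^T+\mathcal O(\varepsilon).$$
This cancels the large part of the entry $c_3$ of $H_3$. The square bracket in (C.1) is therefore $H^\flat+\mathcal O(\varepsilon)$, where $H^\flat$ is the Hankel matrix of the sequence $(c_5,0,c_5,c_6,c_7,\dots)$.

The operator $H^\flat$ is real, symmetric and $C^1$ on $[0,T]$ in the trace norm, and $\|(I+iH^\flat)^{-1}\|\le1$. We conclude that
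$$D_{-1}=\varepsilon^{-2}\Omega^6\det(I+iH^\flat)\,\big(1+\mathcal O(\varepsilon)\big).$$

*The case $n=1$.* Now let $\Lambda=\varepsilon^{-1/2}\operatorname{diag}(\Omega,1)$. The rows of $F$ are $(c_3,c_4,\dots)$ and $(c_4,c_5,\dots)$, and
$$\Lambda^{-1}(B-iI)\Lambda^{-1}=-J+\mathcal O(\varepsilon),\qquad\Lambda^{-1}F=\mathcal O(\varepsilon^{1/2}).$$
The square bracket in (C.1) is $H_5+\mathcal O(\varepsilon)$, and so
$$D_1=\varepsilon^{-2}\Omega^2\det(I+iH_5)\,\big(1+\mathcal O(\varepsilon)\big).$$

Dividing gives the expansion in (5.9), with $\Xi=\det(I+iH^\flat)/\det(I+iH_5)\in C^1[0,T]$. Finally, deleting the first row and column of $H^\flat$ leaves $H_5$. By Cramer's rule,
$$\operatorname{Re}\,\Xi^{-1}=e_0^T\big(I+(H^\flat)^2\big)^{-1}e_0>0\qquad\text{on }[0,T].$$
Thus $\operatorname{Re}\Xi$ has a positive minimum. ∎
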